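\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand\emptyset{\varnothing}
\renewcommand\phi{\varphi}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\ehr{\mathsf{ehr}}
\DeclareMathOperator{\IP}{IP}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\lin}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{$h^\ast$-polynomials of zonotopes without tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beck, Jochemko, and McCullough proved that the $h^\ast$-polynomial of a lattice
zonotope, taken with respect to any combinatorially positive valuation, is
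real-rooted and has its peak in the middle. We give a short proof that relies
only on the polynomiality theorem needed to define $h^\ast$-polynomials. Tilings
and half-open decompositions are replaced by one application of the valuation
identity, and the theory of interlacing polynomials by the fact that a convex
sector of the plane is closed under addition.
\end{abstract}

\maketitle

\section{Introduction}

The \textbf{Ehrhart polynomial} of a $d$-dimensional lattice polytope $P$ counts
the lattice points in the dilates $nP$. Multiplying its generating series by
$(1-t)^{d+1}$ gives the \textbf{$h^\ast$-polynomial} of $P$. By a theorem of
McMullen~\cite{McM77}, the lattice-point count can be replaced here by any
translation-invariant valuation $\phi$, which results in a polynomial
$h^\phi(P)(t)$. Jochemko and Sanyal~\cite{JSpos} call $\phi$
\textbf{combinatorially positive} if this polynomial has nonnegative coefficients
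for every $P$. The basic example, due to Stanley~\cite{Sta80}, is the
lattice-point count itself.

Much work has gone into deciding which $h^\ast$-polynomials are unimodal. The
integer decomposition property was long expected to suffice, but
Ferroni~\cite{Fer} recently found counterexamples. On the positive side, Schepers
and Van Langenhoven~\cite{SVL} established unimodality for lattice
parallelepipeds. Beck, Jochemko, and McCullough strengthened this and extended it
to all \textbf{lattice zonotopes}, the lattice translates of Minkowski sums
\[
  Z \ = \ [0,v_1]+\dots+[0,v_m], \qquad v_1,\dots,v_m\in\Z^N .
\]
Our purpose is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1.2]{BJM}}]\label{thm:main}
If $Z$ is a lattice zonotope of dimension $d$ and $\phi$ is combinatorially
positive, then $h^\phi(Z)(t)=h_0+h_1t+\dots+h_dt^d$ is real-rooted, and
\begin{equation}\label{eq:peak}
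  h_0\le\dots\le h_{\lfloor d/2\rfloor}
  \qquad\text{and}\qquad
  h_{\lceil d/2\rceil}\ge\dots\ge h_d \, .
\end{equation}
\end{thm}

We keep the outline of \cite{BJM}, which has three steps, and simplify each of
them.

The first step shows that $\phi(nZ)$ is a nonnegative combination of the
polynomials $n^j(n+1)^{d-j}$, a property now called \textbf{magic
positivity}~\cite{FH}. In \cite{BJM} this rests on Shephard's tiling
theorem~\cite{She}, on half-open decompositions, on McMullen's
inclusion-exclusion theorem~\cite{McM09}, and on the characterization of
combinatorial positivity in~\cite{JSpos}. We need none of these. A valuation is
affine along each segment, and this determines $\phi(nZ)$ in terms of the top
$h^\ast$-coefficients of closed parallelepipeds, which are nonnegative by
definition.

The second step deduces real-rootedness from magic positivity. This implication
is a theorem of Br\"and\'en~\cite[Theorem 4.2]{Bra06}. In \cite{BJM} it is
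obtained by triangulating half-open cubes and quoting a result of Savage and
Visontai~\cite{SV}. The shortest earlier proof known to us applies general
results on interlacing sequences to a recurrence of Brenti and Welker~\cite{BW};
see \cite[Section 8]{Bra15} and \cite{Ath}. We evaluate the same recurrence at a
nonreal point and see directly that all values lie in a sector of angle less
than $\pi$.

The third step locates the peak. The inequalities required are due to Kubitzke
and Nevo~\cite{KN}, who used a Lefschetz property. Elementary proofs appear in
\cite[Section 2]{Mur} and, by an induction with four cases, in~\cite{BJM}. We read
the recurrence as a window sliding along one palindromic unimodal sequence, so
that no cases arise.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:euler} carries out the
second and third steps. Section~\ref{sec:geometry} carries out the first and
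completes the proof; it also recovers the matroidal formula of
\cite[Theorem 1.4]{BJM}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomials and sequences}
We write $[m]:=\{1,\dots,m\}$. A real polynomial is \textbf{real-rooted} if it is
zero or all of its roots are real. A sequence $(a_0,\dots,a_\ell)$ is
\textbf{palindromic} if $a_p=a_{\ell-p}$ for all $p$, and \textbf{unimodal} if it
weakly increases and then weakly decreases. If it has both properties, then its
entries weakly grow as the distance to the center shrinks. Explicitly, for $p<q$,
\begin{equation}\label{eq:center}
  a_p\le a_q \ \text{ if } p+q\le\ell,
  \qquad\text{and}\qquad
  a_p\ge a_q \ \text{ if } p+q\ge\ell .
\end{equation}

\subsection{Valuations}
A \textbf{translation-invariant valuation} is a real-valued function $\phi$ on
the polytopes with vertices in $\Z^N$ that vanishes on $\emptyset$, is unchanged
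by lattice translations, and satisfies
\[
  \phi(P\cup Q)+\phi(P\cap Q) \ = \ \phi(P)+\phi(Q)
\]
whenever all four sets are lattice polytopes. The following is the only result
that our proof takes from the literature.

\begin{thm}[\cite{McM77}]\label{thm:poly}
For such a $\phi$ and an $r$-dimensional lattice polytope $P$, there is a
polynomial $\ehr^\phi_P$ of degree at most $r$ with $\ehr^\phi_P(n)=\phi(nP)$ for
all integers $n\ge0$.
\end{thm}

The polynomial $h^\phi(P)(t)=\sum_{i=0}^r h_i^\phi(P)\,t^i$ is defined by either
of the equivalent identities
\[
  h^\phi(P)(t) \ = \ (1-t)^{r+1}\sum_{n\ge0}\phi(nP)\,t^n,
  \qquad
  \ehr^\phi_P(n) \ = \ \sum_{i=0}^r h_i^\phi(P)\binom{n+r-i}{r}.
\]
At $n=-1$ only the term $i=r$ of the last sum survives, and so
\begin{equation}\label{eq:top}
  h_r^\phi(P) \ = \ (-1)^r\,\ehr^\phi_P(-1) \, .
\end{equation}

\section{Refined Eulerian Polynomials}\label{sec:euler}

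\subsection{A sliding window}
For $0\le j\le d$, and with $0^0=1$, let
\[
  E_{d,j}(t) \ := \ (1-t)^{d+1}\sum_{n\ge0}n^j(n+1)^{d-j}\,t^n .
\]
In particular, $E_{0,0}=1$. These series obey the recurrence of Brenti and
Welker~\cite[Lemma 2.5]{BW}. We obtain it by telescoping, much as
Athanasiadis~\cite{Ath} does for a type-$B$ analogue.

\begin{lem}\label{lem:window}
For $d\ge1$ and $0\le j\le d$,
\[
  E_{d,j} \ = \ \sum_{i=j}^{d-1}E_{d-1,i} \ + \ t\sum_{i=0}^{j-1}E_{d-1,i} \, .
\]
Hence $E_{d,j}$ is a polynomial of degree at most $d$ with nonnegative
coefficients.
\end{lem}

\begin{proof}
Shifting the summation index gives $E_{d,d}=tE_{d,0}$, and $n-(n+1)=-1$ gives
\[
  E_{d,i+1}-E_{d,i} \ = \ (t-1)\,E_{d-1,i} \qquad (0\le i<d).
\]
Summing over all $i$ and cancelling $t-1$, we find
$E_{d,0}=\sum_{i=0}^{d-1}E_{d-1,i}$. Summing over $i<j$ now yields the formula.
\end{proof}

In other words, $E_{d,0},\dots,E_{d,d}$ are the sums seen through a window of
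length $d$ as it slides along the list
\begin{equation}\label{eq:list}
  E_{d-1,0},\ \dots,\ E_{d-1,d-1},\ tE_{d-1,0},\ \dots,\ tE_{d-1,d-1} \, .
\end{equation}
The recurrence identifies $E_{d,j}$ with the descent polynomial called
$A_{j+1}(d+1,t)$ in \cite{BJM}, but permutations play no role below.

\subsection{Real-rootedness}
That interlacing of roots can be expressed through arguments in the upper
half-plane is a classical idea, going back to the Hermite--Biehler theorem. We
work with the arguments alone, and use only the convexity of a sector:
\begin{itemize}
\item[(S)] If finitely many (and at least one) nonzero complex numbers have
arguments in an interval of length less than $\pi$, then their sum is nonzero and
has a unique argument in that interval.
\end{itemize}

\begin{prop}\label{prop:sector}
Let $z\ne0$ have argument $\theta\in(0,\pi)$. Then
$E_{d,0}(z),\dots,E_{d,d}(z)$ are nonzero and have arguments
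\[
  \alpha_0\le\alpha_1\le\dots\le\alpha_d\le\alpha_0+\theta .
\]
Consequently, every nonnegative linear combination of $E_{d,0},\dots,E_{d,d}$ is
real-rooted.
\end{prop}

\begin{proof}
The case $d=0$ is clear. For $d\ge1$, let $u_0,\dots,u_{2d-1}$ be the values of
the list \eqref{eq:list} at $z$. By induction they are nonzero and have arguments
$\beta_0\le\dots\le\beta_{2d-1}$ with $\beta_{i+d}=\beta_i+\theta$. By (S), the
sum $E_{d,j}(z)=u_j+\dots+u_{j+d-1}$ is nonzero and has an argument
$\alpha_j\in[\beta_j,\beta_{j+d-1}]$. The last window is $z$ times the first, so
$\alpha_d=\alpha_0+\theta$. For $j<d$, consider the identity
\[
  E_{d,j}(z)+u_{j+d} \ = \ u_j+E_{d,j+1}(z) \, .
\]
All four terms have their arguments in $[\beta_j,\beta_j+\theta]$. Let $\gamma$
be the argument of the common sum in this interval. By (S), the left side gives
$\gamma\in[\alpha_j,\beta_{j+d}]$ and the right side gives
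$\gamma\in[\beta_j,\alpha_{j+1}]$. Thus $\alpha_j\le\alpha_{j+1}$, which
completes the induction.

By (S) once more, a nontrivial nonnegative combination of the $E_{d,j}$ does not
vanish at $z$. So it has no root in the open upper half-plane and, being a real
polynomial, none in the lower one.
\end{proof}

\subsection{The peak}
Let $e_d(k,j)$ be the coefficient of $t^k$ in $E_{d,j}$. We arrange these numbers
in a single sequence $W_d$, made of blocks $k=0,\dots,d$, where block $k$ is
$e_d(k,d),\dots,e_d(k,0)$. Thus $W_0=(1)$ and
\[
  W_1=(0\,1\mid1\,0),\qquad
  W_2=(0\,0\,1\mid1\,2\,1\mid1\,0\,0),\qquad
  W_3=(0\,0\,0\,1\mid1\,2\,4\,4\mid4\,4\,2\,1\mid1\,0\,0\,0).
\]
The inequalities in the next statement go back to Kubitzke and
Nevo~\cite[Section 4]{KN}.

\begin{prop}\label{prop:peak}
The sequence $W_d$ is palindromic and unimodal, and the coefficients of each
$E_{d,j}$ satisfy \eqref{eq:peak}.
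\end{prop}

\begin{proof}
Again we use induction, starting from the trivial case $d=0$. For $d\ge1$, pad
$W_{d-1}$ with blocks $-1$ and $d$, each consisting of $d$ zeros. The result
$(w_0,\dots,w_{d(d+2)-1})$ is palindromic and unimodal, and its block $k$ starts
at position $d(k+1)$. The window sums
\[
  s_p \ := \ w_p+\dots+w_{p+d-1} \qquad \bigl(0\le p\le d(d+1)\bigr)
\]
form a palindromic sequence. It is unimodal, because \eqref{eq:center} gives
$s_{p+1}-s_p=w_{p+d}-w_p\ge0$ for $2p<d(d+1)$.

By Lemma~\ref{lem:window}, $e_d(k,j)$ is the sum of the last $j$ entries of block
$k-1$ and the first $d-j$ entries of block $k$ of the padded sequence. That is,
\[
  e_d(k,j) \ = \ s_{d(k+1)-j} \, .
\]
So $W_d$ is the sequence $(s_p)$ with the symmetrically placed entries
$s_d,s_{2d},\dots,s_{d^2}$ written twice, and it is therefore palindromic and
unimodal.

Finally, the positions of $e_d(k,j)$ and $e_d(k+1,j)$ in $(s_p)$ add up to
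$d(2k+3)-2j$. As $0\le j\le d$, this is at most $d(d+1)$ if $k+1\le d/2$, and at
least $d(d+1)$ if $k\ge d/2$. Now \eqref{eq:center} gives \eqref{eq:peak}.
\end{proof}

\section{Geometry}\label{sec:geometry}

Fix a translation-invariant valuation $\phi$ and vectors $v_1,\dots,v_m\in\Z^N$
whose span has dimension $d$. For $K\subseteq[m]$ let
$Z_K:=\sum_{i\in K}[0,v_i]$, where $Z_\emptyset=\{0\}$, and put $Z:=Z_{[m]}$. We
call $K$ \textbf{independent} if the family $(v_i)_{i\in K}$ is linearly
independent, and a \textbf{basis} if also $|K|=d$. Let $\mathcal I$ and
$\mathcal B$ be the collections of independent sets and of bases. For
$K\in\mathcal I$ we denote the top $h^\ast$-coefficient of the parallelepiped
$Z_K$ by
\[
  b(K) \ := \ h^\phi_{|K|}(Z_K) \, .
\]

\subsection{Adding segments}
We first derive the valuation form of Stanley's formula~\cite{Sta91} for the
Ehrhart polynomial of a zonotope, without decomposing $Z$.

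\begin{lem}\label{lem:stanley}
For all integers $n\ge0$,
\[
  \phi(nZ) \ = \ \sum_{I\in\mathcal I}n^{|I|}\sum_{K\subseteq I}b(K) \, .
\]
\end{lem}

\begin{proof}
Let $Q$ be a lattice polytope and $v\in\Z^N$. The polytopes $Q+[-v,0]$ and
$Q+[0,v]$ have union $Q+[-v,v]$ and, as $Q$ is convex, intersection $Q$. By
translation invariance,
\[
  \phi(Q+[0,2v])+\phi(Q) \ = \ 2\,\phi(Q+[0,v]) \, .
\]
Hence $\phi\bigl(\sum_i n_i[0,v_i]\bigr)$ has vanishing second differences in
each variable $n_i\in\Z_{\ge0}$. It is thus affine in each variable, and equals
$\sum_{I\subseteq[m]}g(I)\prod_{i\in I}n_i$ for certain constants $g(I)$. Setting
$n_i=n$ for $i\in K$ and $n_i=0$ otherwise, we get
\begin{equation}\label{eq:g}
  \ehr^\phi_{Z_K}(n) \ = \ \sum_{I\subseteq K}g(I)\,n^{|I|}
  \qquad\text{for all } K\subseteq[m].
\end{equation}
If $K$ is dependent, then $\dim Z_K<|K|$, so the coefficient $g(K)$ of $n^{|K|}$
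vanishes by Theorem~\ref{thm:poly}. If $K$ is independent, then \eqref{eq:top}
gives
\begin{equation}\label{eq:b}
  b(K) \ = \ \sum_{I\subseteq K}(-1)^{|K\setminus I|}g(I) \, .
\end{equation}
By M\"obius inversion, $g(I)=\sum_{K\subseteq I}b(K)$ for every $I\in\mathcal I$.
The lemma is now the case $K=[m]$ of~\eqref{eq:g}.
\end{proof}

The numbers $g(I)$ are the combinatorial mixed valuations of the segments in the
sense of Jochemko and Sanyal, who also derive a vanishing statement from a degree
bound~\cite[Section 2]{JSmix}. For the lattice-point count, the multiaffine
polynomial above is that of Br\"and\'en and Moci~\cite[Section 10]{BM}.

\subsection{Independent sets}
An element $i$ of a basis $B$ is \textbf{internally passive} if $v_i$ has a
nonzero coefficient when some $v_j$ with $j<i$ is expanded in the basis $B$. Let
$\IP(B)$ be the set of these elements. The following partition of $\mathcal I$
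into intervals is classical \cite{Cra,Bjo}. It is used for the same purpose in
\cite[Section 5.2]{BJM}, and shellings play this role in the recent work of
Li~\cite{Li} on magic positivity.

\begin{lem}\label{lem:greedy}
For each $I\in\mathcal I$ there is exactly one $B\in\mathcal B$ with
$\IP(B)\subseteq I\subseteq B$.
\end{lem}

\begin{proof}
For a basis $B\supseteq I$, the condition $\IP(B)\subseteq I$ says precisely that
\begin{equation}\label{eq:greedy}
  v_j\in\lin\bigl\{v_i : i\in I\cup(B\cap[j])\bigr\}
  \qquad\text{for all } j\in[m].
\end{equation}
Start from $I$, run through $j=1,\dots,m$, and add $j$ whenever $v_j$ lies
outside the span of the vectors collected so far. This produces a basis
satisfying \eqref{eq:greedy}. Conversely, if $B\supseteq I$ is any basis
satisfying \eqref{eq:greedy}, then by induction the set collected after step $j$
is $I\cup(B\cap[j])$. Indeed, an index $j\in B\setminus I$ is added since $B$ is
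independent, and an index $j\notin B$ is skipped by \eqref{eq:greedy}.
\end{proof}

\subsection{Zonotopes}
It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By translation invariance we may assume that $Z=Z_{[m]}$.
Lemmas~\ref{lem:stanley} and~\ref{lem:greedy} give
\[
  \phi(nZ) \ = \ \sum_{B\in\mathcal B}\ \sum_{K\subseteq B}b(K)
  \sum_{K\cup\IP(B)\,\subseteq\, I\,\subseteq\, B}n^{|I|} .
\]
The innermost sum equals $n^j(n+1)^{d-j}$ with $j=|K\cup\IP(B)|$. Therefore
\begin{equation}\label{eq:formula}
  h^\phi(Z)(t) \ = \ \sum_{B\in\mathcal B}\ \sum_{K\subseteq B}
  b(K)\,E_{d,\,|K\cup\IP(B)|}(t) \, .
\end{equation}
Each $b(K)$ is a coefficient of $h^\phi(Z_K)(t)$, and so it is nonnegative when
$\phi$ is combinatorially positive. Thus $h^\phi(Z)(t)$ is real-rooted by
Proposition~\ref{prop:sector}. The inequalities \eqref{eq:peak} hold for every
summand by Proposition~\ref{prop:peak}, and hence for the sum.
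\end{proof}

\begin{rem}
Identity \eqref{eq:formula} does not require positivity of $\phi$, and it is the
formula of \cite[Theorem 1.4]{BJM}. The weights there are the values
$\phi(\relint Z_K):=\sum_F(-1)^{|K|-\dim F}\phi(F)$, where $F$ runs over the
nonempty faces of $Z_K$. These faces consist of $2^{|K\setminus J|}$ translates
of $Z_J$ for each $J\subseteq K$. So \eqref{eq:g} at $n=1$ and \eqref{eq:b} give
\[
  \phi(\relint Z_K)
  \ = \ \sum_{I\subseteq J\subseteq K}(-2)^{|K\setminus J|}g(I)
  \ = \ \sum_{I\subseteq K}(1-2)^{|K\setminus I|}g(I)
  \ = \ b(K) \, .
\]
\end{rem}

\begin{rem}
Real-rootedness presupposes that $\phi$ is real-valued, but \eqref{eq:peak} and
\eqref{eq:formula} make sense for values in any partially ordered Abelian group.
Our proof of them carries over with one change, needed only if the group has
torsion. To see that $g(K)=0$ for dependent $K$, one then uses the multivariate
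form of Theorem~\ref{thm:poly} (see \cite[Theorem 2.1]{JSmix}): all finite
differences of $\phi(n_1P_1+\dots+n_rP_r)$ of order greater than
$\dim(P_1+\dots+P_r)$ vanish. The number $g(K)$ is a difference of order $|K|$
for the segments $[0,v_i]$, $i\in K$.
\end{rem}

\end{document}
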